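\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{42A38 (Primary), 28A80, 60B15 (Secondary)}
\keywords{Self-affine measure, Rajchman measure, power Fourier decay, maximum principle}

\title{A short proof of Fourier decay for self-affine measures}
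\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a self-affine measure on $\R^d$, $d\geq 2$, which is not a point mass and whose linear parts generate a proximal and totally irreducible group $\Gamma$. Li and Sahlsten showed by renewal theory on the sphere that $\hm(\xi)\to0$ as $|\xi|\to\infty$, and they obtained a power decay when the Zariski closure of $\Gamma$ is connected and $\R$-split. We give an elementary proof of the first theorem, by a maximum principle and a counting argument. We also give a short proof of the second, with no spectral gap or sum-product estimate. It needs no extra assumption on the Zariski closure, and so confirms their conjecture that power decay holds for all proximal and totally irreducible $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Fourier decay of self-affine measures}

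Take a finite alphabet $\cA$ and maps $f_j(x)=A_jx+b_j$, $j\in\cA$, where $A_j\in\GL(d,\R)$, $\|A_j\|<1$ and $b_j\in\R^d$. Their attractor $F=\bigcup_j f_j(F)$ is a \textit{self-affine set}. Positive weights $p_j$ with sum $1$ determine a probability measure $\mu=\sum_j p_jf_j\mu$ with support $F$, called a \textit{self-affine measure}. It is \textit{Rajchman} if
\[
\hm(\xi)=\int e(\xi\cdot x)\,d\mu(x),\qquad e(t):=e^{-2\pi it},
\]
tends to zero at infinity.

For self-similar systems, the Rajchman property was studied by Li and Sahlsten \cite{LS1}, Br\'emont \cite{Bremont}, Varj\'u and Yu \cite{VY} and Rapaport \cite{Rapaport}. For systems in which all $A_j$ coincide, see Solomyak \cite{Solomyak} and the recent classification by Feng and Yi \cite{FY}. The survey \cite{Survey} has further history. In those settings the obstructions to decay come from Pisot numbers. They disappear when the group
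\[
\Gamma=\langle A_j:j\in\cA\rangle<\GL(d,\R)
\]
is large enough. We call $\Gamma$ \textit{totally irreducible} if no finite union of non-zero proper subspaces is $\Gamma$-invariant. We call it \textit{proximal} if it contains a proximal matrix, that is, one with a simple eigenvalue exceeding all the others in modulus. The main theorem of Li and Sahlsten \cite[Theorem 1.1]{LS2} is the following.

\begin{theorem}\label{thm:main}
Let $d\geq2$. If $F$ has more than one point and $\Gamma$ is proximal and totally irreducible, then every self-affine measure $\mu$ on $F$ satisfies
\[
\hm(\xi)\to0,\qquad|\xi|\to\infty.
\]
\end{theorem}

The proof in \cite{LS2}, the only earlier one that we know of, extends a method of Li \cite{Li1}. It rests on a renewal theorem with uniform error term for random walks on $\mathbb{S}^{d-1}$, which comes from the spectral theory of transfer operators. It also needs Guivarc'h's regularity theorem for stationary measures and a Frostman bound for $\mu$.

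Our proof uses none of these, nor any other result on random matrix products. If $\mu$ is not Rajchman, we show that the frequencies where $|\hm|$ is close to its upper limit repel each other. They are also permuted, in an asymptotic sense, by the matrices $A_j^\top$. The two facts force an orbit of these matrices to grow only linearly, which is impossible. The whole argument is contained in Sections \ref{sec:prelim}, \ref{sec:pfmain} and \ref{sec:pfrepel}.

\subsection{Power decay without the splitting assumption}

The second theorem of \cite{LS2} gives a power decay under an additional algebraic hypothesis. Its proof uses Li's spectral gap \cite{Li2}, and through it the discretized sum-product theory. In \cite[Section 1.2]{LS2} the additional hypothesis is conjectured to be unnecessary. A second short argument, independent of the first, proves this.

\begin{theorem}\label{thm:power}
Under the assumptions of Theorem \ref{thm:main} there is $\alpha>0$, depending only on the matrices $A_j$ and the weights $p_j$, such that
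\[
|\hm(\xi)|=O(|\xi|^{-\alpha}),\qquad|\xi|\to\infty.
\]
Consequently $F$ has positive Fourier dimension and $\mu$ is $L^p$ improving for all $1<p<\infty$.
\end{theorem}

Here $L^p$ improving means that convolution with $\mu$ maps $L^p$ into $L^q$ for some $q>p$. The proof quotes only the classical qualitative facts on Lyapunov exponents stated in Theorem \ref{thm:classical}. As a special case we recover \cite[Theorem 1.2]{LS2}.

\begin{cor}\label{cor:split}
Let $d\geq2$ and let $F$ have more than one point. The conclusions of Theorem \ref{thm:power} hold if the Zariski closure of $\Gamma$ is a connected $\R$-split reductive group that acts irreducibly on $\R^d$.
\end{cor}

\begin{remark}
\begin{itemize}
\item[(1)] No separation condition is imposed. In \cite{LS2}, the independence of $\alpha$ from the translations was obtained under strong separation.
\item[(2)] Our proof of Theorem \ref{thm:main} uses proximality and $d\geq 2$ only to find two products of the $A_j$ with no common positive power. It therefore applies in every dimension to any totally irreducible system with two such products. For $d=1$ this reproves the theorem of \cite{LS1} that a non-trivial self-similar measure is Rajchman if some $\log|A_i|/\log|A_j|$ is irrational.
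\item[(3)] Li and Sahlsten also raise the question of power decay without proximality. We do not address it.
\end{itemize}
\end{remark}

\subsection{Earlier ideas used in the proofs}

As in \cite{LS1,LS2}, we begin by averaging $\hm$ over stopped words. Following a sequence that realises an upper limit is the device of Erd\H{o}s, Feller and Pollard \cite{EFP}. Gaining in the triangle inequality at one of two neighbouring points is in the spirit of Dolgopyat's method, especially in the form given by Dyatlov and Jin \cite{DJ}.

The proof of Theorem \ref{thm:power} follows the scheme of averaging, flattening and separation, which goes back to Kaufman \cite{Kaufman} and was made systematic by Baker, Khalil and Sahlsten \cite{BKS}. Flattening theorems like Proposition \ref{prop:flat} are due to Kaufman, Tsujii \cite{Tsujii}, Rossi and Shmerkin \cite{RS} and Khalil \cite{Khalil}. We prove the version we need directly, from Esseen's bound for concentration functions \cite{Esseen} and a submultiplicativity of the kind familiar from $L^q$ dimensions. Proposition \ref{prop:ld} is a known large deviation estimate going back to Le Page, see \cite{BL,BQ}, and we include its short proof.

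\section{Preliminaries on self-affine geometry}\label{sec:prelim}

From now on $F$ has more than one point and $\Gamma$ is totally irreducible. The transposed group $\Gamma^\top$ is then totally irreducible too, as one sees by taking orthogonal complements. It is proximal if $\Gamma$ is.

\subsection{Words and cut sets}

For a word $w=w_1\dots w_n$ of length $|w|=n\geq0$, write
\[
f_{w_1}\circ\dots\circ f_{w_n}=f_w=A_w+b_w,\qquad p_w=p_{w_1}\cdots p_{w_n},\qquad B_w=A_w^\top.
\]
Thus $B_{vw}=B_wB_v$. Fix $0<a\leq r<1$ with
\[
a|\xi|\leq|B_j\xi|\leq r|\xi|,\qquad j\in\cA,\ \xi\in\R^d.
\]
After rescaling we may assume that $|x|\leq1/4$ on $F$, so that $\hm$ is $2$-Lipschitz.

A \textit{cut set} is a finite set $\cW$ of words that contains exactly one prefix of each infinite word. Examples are $\cA^n$ and the set obtained by \textit{stopping} every infinite word at its first prefix that satisfies a given condition, provided that all long enough words satisfy it. For a cut set we have $\sum_{w\in\cW}p_w=1$ and $\mu=\sum_{w\in\cW}p_wf_w\mu$. Hence
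\begin{equation}\label{eq:identity}
\hm(\xi)=\sum_{w\in\cW}p_w\,e(\xi\cdot b_w)\,\hm(B_w\xi),
\end{equation}
and in particular
\begin{equation}\label{eq:sub}
|\hm(\xi)|\leq\sum_{w\in\cW}p_w\,|\hm(B_w\xi)|.
\end{equation}

\begin{lemma}\label{lma:theta}
There is $0<\theta<1$ such that $|\hm(\xi)|\leq\theta$ whenever $|\xi|\geq a$.
\end{lemma}

\begin{proof}
The span of $F-F$ is non-zero and invariant under each $A_j$, so it is $\R^d$. If $|\xi|\leq1$ and $|\hm(\xi)|=1$, then $\xi\cdot(x-y)$ is an integer of modulus at most $1/2$ for all $x,y\in F$, and so $\xi=0$. Compactness now gives $\theta$ for $a\leq|\xi|\leq1$. For $|\xi|>1$, stop when $|B_w\xi|\leq1$ and apply \eqref{eq:sub}.
\end{proof}

\subsection{Orbits of the linear parts}

\begin{lemma}\label{lma:orbit}
\begin{itemize}
\item[(i)] There is $0<\kappa\leq1$ such that for every $d\times d$ matrix $B$ and every $\xi\in\R^d$, some word $v$ with $|v|<d$ satisfies $|BB_v\xi|\geq\kappa\|B\||\xi|$.
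\item[(ii)] For $z\neq0$, the orbit $O(z)=\{B_vz:v\text{ a word}\}$ is not contained in a finite union of proper subspaces.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\xi\neq0$, the span of $\{B_v\xi:|v|\leq m\}$ grows strictly with $m$ until it is invariant, so it is $\R^d$ for $m=d-1$. Thus the continuous function $\max_{|v|<d}|BB_v\xi|$ is positive on the compact set $\|B\|=|\xi|=1$.

(ii) Finite unions of subspaces are algebraic sets, so decreasing chains of them stabilise. Hence there is a smallest one, $U$, containing $O(z)$. Since $B_j^{-1}U$ also contains $O(z)$, we have $B_jU\subset U$. The chain $B_j^nU$ stabilises, so $B_jU=U$. Total irreducibility gives $U=\R^d$.
\end{proof}

\begin{lemma}\label{lma:powers}
If $d\geq2$ and $\Gamma$ is proximal, there are non-empty words $u,v$ such that the matrices $B_u^iB_v^j$, $i,j\geq1$, are pairwise distinct.
\end{lemma}

\begin{proof}
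A coincidence gives $B_u^k=B_v^l$ with $(k,l)\neq(0,0)$, and comparing determinants we may take $k,l\geq1$. So if the lemma fails, any two of the matrices $B_w$, $|w|\geq 1$, have a common positive power. Then there is one matrix $D$ with $D=B_j^{k_j}$, $k_j\geq1$, for all $j\in\cA$, and $D$ is central in $\Gamma^\top$. Since $B_j^{-1}=D^{-1}B_j^{k_j-1}$, a proximal element $g\in\Gamma^\top$ can be written as $D^{-m}B_w$. Some positive power of $B_w$ is a power of $D$, so some positive power of $g$ is central. That power is still proximal, and its leading eigenline is $\Gamma^\top$-invariant. This is impossible for $d\geq2$.
\end{proof}

\section{Estimates replacing the renewal theorems}

We state three estimates and postpone their proofs to Section \ref{sec:proofs}. Only the first is needed for Theorem \ref{thm:main}.

\subsection{Repulsion of large values}

Put
\[
M(R)=\sup_{|\xi|\geq R}|\hm(\xi)|,\qquad c=\lim_{R\to\infty}M(R).
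\]

\begin{prop}[Repulsion]\label{prop:repel}
If $c>0$, there is $\delta>0$ such that
\[
|\hm(\xi)|+|\hm(\xi+\eta)|\leq2c-\delta\qquad\text{whenever }1<|\eta|\leq\delta|\xi|.
\]
\end{prop}

\subsection{Flattening along lines}

The next estimate says that $\hm$ is small at a random point of a line through the origin, as soon as the point is slightly spread out.

\begin{prop}[Flattening]\label{prop:flat}
For every $\eps>0$ there are $k\in\N$ and $C>0$, depending only on $\eps$, $a$ and $\theta$, with the following property. If $|z|=1$, $T\geq1$, and $t,t'$ are independent and identically distributed in $[-T,T]$, then
\[
\big(\E|\hm(tz)|\big)^{k+1}\leq CT^\eps\,\P(|t-t'|\leq1).
\]
\end{prop}

\subsection{Products of random matrices}

Let $S_n=B_w$, where $w\in\cA^n$ is chosen with probability $p_w$. The first two Lyapunov exponents are defined by
\[
\chi_1=\lim_{n\to\infty}\tfrac1n\E\log\|S_n\|<0,\qquad\chi_1+\chi_2=\lim_{n\to\infty}\tfrac1n\E\log\|{\wedge^2}S_n\|.
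\]
The second singular value of a matrix $S$ is $\sigma_2(S)=\|{\wedge^2}S\|/\|S\|$.

\begin{theorem}[Furstenberg; Guivarc'h--Raugi; Goldsheid--Margulis]\label{thm:classical}
Let $d\geq2$ and let $\Gamma$ be proximal and totally irreducible. Then
\begin{itemize}
\item[(i)] $\frac1n\E\log|S_nx|$ and $\frac1n\E\log|S_n^\top x|$ converge to $\chi_1$ uniformly over unit vectors $x$;
\item[(ii)] $\chi_2<\chi_1$.
\end{itemize}
\end{theorem}

See \cite[Corollary III.3.4 and Theorem III.6.1]{BL}. The hypotheses there concern the semigroup generated by the matrices. It has the same Zariski closure as the group, so it is totally irreducible. It is proximal by the theorem of Goldsheid and Margulis \cite{GM}, \cite[Lemma 6.23]{BQ}: an irreducible subsemigroup of $\GL(d,\R)$ is proximal if and only if its Zariski closure is.

\begin{prop}[Large deviations]\label{prop:ld}
Under the same assumptions, for every $\eps>0$ there are $C,\beta>0$ such that for all $n$ and all unit vectors $x,y$, with probability at least $1-Ce^{-\beta n}$,
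\[
\|S_n\|\leq e^{(\chi_1+\eps)n},\qquad\sigma_2(S_n)\leq e^{(\chi_2+\eps)n},\qquad|S_nx\cdot y|\geq e^{(\chi_1-\eps)n}.
\]
\end{prop}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

Suppose that $c>0$. Choose $\xi_n$ with
\[
|\xi_n|\to\infty,\qquad|\hm(\xi_n)|\to c,\qquad\xi_n/|\xi_n|\to z.
\]
For fixed $m$, each sequence $|\hm(B_w\xi_n)|$, $w\in\cA^m$, has upper limit at most $c$. By \eqref{eq:sub}, their average with the positive weights $p_w$ has lower limit at least $c$. Therefore
\begin{equation}\label{eq:max}
|\hm(B_w\xi_n)|\to c\qquad\text{for every word }w.
\end{equation}

Take $\delta$ from Proposition \ref{prop:repel}. Any two distinct points $x=B_wz$ and $x'=B_{w'}z$ of $O(z)$ satisfy
\[
|x-x'|\geq\delta|x|.
\]
Otherwise the proposition would apply to $\xi=B_w\xi_n$ and $\xi+\eta=B_{w'}\xi_n$ for all large $n$, contrary to \eqref{eq:max}. Hence every annulus $\{a\rho\leq|x|\leq\rho\}$, $\rho>0$, contains at most $K=K(a,\delta,d)$ points of $O(z)$.

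Let $u,v$ be as in Lemma \ref{lma:powers}, put $\ell=|u|+|v|$, and let $N\in\N$. By Lemma \ref{lma:orbit}(ii), some $x\in O(z)$ lies outside the kernels of all the differences of the $N^2$ distinct matrices $B_u^iB_v^j$, $1\leq i,j\leq N$. The images of $x$ under these matrices are $N^2$ distinct points of $O(z)$, with norms between $a^{\ell N}|x|$ and $|x|$. So $N^2\leq K\ell N$, which is false for large $N$. Thus $c=0$. \qed

\subsection{Proof of Theorem \ref{thm:power}}

We multiply $\xi$ by two independent random products. The first spreads it out. The second presses the resulting points onto one line, where Proposition \ref{prop:flat} applies.

Put $\gamma=(\chi_1-\chi_2)/2>0$ and $\rho=\gamma-2\chi_1>0$. Take $\beta$ from Proposition \ref{prop:ld} with $\eps=\gamma/4$. For large $\xi$, choose $n$ with
\[
e^{\rho n}\leq|\xi|<e^{\rho(n+1)}.
\]
Let $G,G',S$ be independent copies of $S_n$. Let $z=z(S)$ be a unit vector along a longest axis of the image of the unit ball under $S$, so that
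\[
|Sx-(Sx\cdot z)z|\leq\sigma_2(S)|x|,\qquad x\in\R^d.
\]
Set $t=SG\xi\cdot z$ and $t'=SG'\xi\cdot z$. Conditionally on $S$, these are independent and identically distributed in $[-|\xi|,|\xi|]$.

Outside an event of probability $O(e^{-\beta n})$ we have
\begin{align}
|SG\xi-tz|,\ |SG'\xi-t'z|&\leq e^{(\chi_1+\chi_2+2\eps)n}|\xi|=O(e^{-\gamma n/2}),\label{eq:line}\\
|SG\xi-SG'\xi|&\geq e^{(2\chi_1-2\eps)n}|\xi|\geq e^{\gamma n/2}.\label{eq:spread}
\end{align}
Indeed, \eqref{eq:line} follows from the upper bounds in Proposition \ref{prop:ld}. For \eqref{eq:spread}, condition on $G'$ and pick a unit vector $y\perp G'\xi$. The lower bound applied to $G$ gives
\[
|G\xi-G'\xi|\geq|G\xi\cdot y|\geq e^{(\chi_1-\eps)n}|\xi|.
\]
Then condition on $G$ and $G'$, and apply the lower bound to $S$ with $x$ in the direction of $G\xi-G'\xi$.

For large $n$, \eqref{eq:line} and \eqref{eq:spread} imply $|t-t'|>1$. Hence $\P(|t-t'|\leq1)=O(e^{-\beta n})$. Apply Proposition \ref{prop:flat} conditionally on $S$, with $T=|\xi|$ and exponent $\beta/(2\rho)$, and average over $S$ by Jensen's inequality:
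\[
\big(\E|\hm(tz)|\big)^{k+1}\leq C|\xi|^{\beta/(2\rho)}\,\P(|t-t'|\leq1)=O(e^{-\beta n/2}).
\]
Since $SG$ has the law of $S_{2n}$, inequality \eqref{eq:sub}, the Lipschitz bound and \eqref{eq:line} give
\[
|\hm(\xi)|\leq\E|\hm(SG\xi)|\leq\E|\hm(tz)|+O(e^{-\gamma n/2}+e^{-\beta n})=O(|\xi|^{-\alpha}),
\]
where $\alpha=\rho^{-1}\min\{\gamma/2,\ \beta/(2k+2)\}$.

The translations affect $\alpha$ only through $\theta$. After a translation and a rescaling of $\R^d$ we may assume that one $b_j$ is zero and that $\max_j|b_j|=(1-r)/4$. Such tuples $(b_j)$ form a compact set, and each has an attractor with more than one point, on which $|x|\leq1/4$. As $\hm(\xi)$ is jointly continuous in $(b_j)$ and $\xi$, the proof of Lemma \ref{lma:theta} gives one $\theta$ for all of them.

Finally, positive Fourier dimension follows from the decay by definition. Convolution with $\mu$ maps $L^2$ into the Sobolev space $H^\alpha$, hence into $L^q$ for some $q>2$. Interpolation with its boundedness on $L^1$ and $L^\infty$ shows that $\mu$ is $L^p$ improving for all $1<p<\infty$. \qed

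\subsection{Proof of Corollary \ref{cor:split}}

As noted in \cite{LS2}, the hypotheses imply those of Theorem \ref{thm:power}. A $\Gamma$-invariant finite union of subspaces is invariant under the Zariski closure. Being connected, the closure preserves each maximal member of the union, so irreducibility gives total irreducibility. An irreducible representation of a connected split reductive group has a one-dimensional highest weight space. So the closure is proximal, and by the theorem of Goldsheid and Margulis so is $\Gamma$. \qed

\section{Proof of the estimates}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:repel}}\label{sec:pfrepel}

\textbf{Step 1}: Frequencies at distance about $1$. Let $a\leq|\eta|\leq1$, and choose a complex number $\zeta$ of modulus $1$ with
\[
|\hm(\xi)|+|\hm(\xi+\eta)|=|\hm(\xi)+\zeta\hm(\xi+\eta)|.
\]
Expand both terms by \eqref{eq:identity} with $\cW=\cA^n$. Replacing $\hm(B_w\xi+B_w\eta)$ by $\hm(B_w\xi)$ costs at most $2r^n$, so
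\[
|\hm(\xi)|+|\hm(\xi+\eta)|\leq M(a^n|\xi|)\sum_{w\in\cA^n}p_w|1+\zeta e(\eta\cdot b_w)|+2r^n.
\]
By the Cauchy--Schwarz inequality, the square of the last sum is at most
\[
2+2\Big|\sum_{w\in\cA^n}p_w\,e(\eta\cdot b_w)\Big|\leq2+2|\hm(\eta)|+4r^n\leq2+2\theta+4r^n.
\]
Here we used \eqref{eq:identity} at $\eta$, together with $|\hm(B_w\eta)-1|\leq2r^n$. Now $c\sqrt{2+2\theta}<2c$. Taking first $n$ and then $|\xi|$ large, we find $\tau>0$ such that for all large $R$,
\begin{equation}\label{eq:unit}
|\hm(\xi)|+|\hm(\xi+\eta)|\leq2c-\tau\qquad\text{if }|\xi|\geq aR\text{ and }a\leq|\eta|\leq1.
\end{equation}

\textbf{Step 2}: Descent to distance about $1$. Let $L$ be the number of words of length less than $d$, and put $q=L^{-1}\min_{|v|<d}p_v$. Fix $R$ so large that \eqref{eq:unit} holds and $2M(aR)\leq2c+q\tau/2$. With $\kappa$ from Lemma \ref{lma:orbit}(i), set
\[
\delta=\min\Big\{\frac{\kappa a}{R+2},\ \frac{q\tau}2\Big\}.
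\]

Let $1<|\eta|\leq\delta|\xi|$, so that $|\xi|,|\xi+\eta|>R$. Stop when
\[
|B_w\eta|\leq1\qquad\text{or}\qquad\min\{|B_w\xi|,|B_w(\xi+\eta)|\}\leq R.
\]
Call the resulting cut set $\cW$, and let $\cW_0=\{w\in\cW:|B_w\eta|\leq1\}$. For $w\in\cW$, both $B_w\xi$ and $B_w(\xi+\eta)$ have norm at least $aR$, and $|B_w\eta|\geq a$. Apply \eqref{eq:sub} to $\xi$ and to $\xi+\eta$, and use \eqref{eq:unit} on $\cW_0$. Since $c\leq M(aR)$, we obtain
\[
|\hm(\xi)|+|\hm(\xi+\eta)|\leq2M(aR)-\tau\sum_{w\in\cW_0}p_w.
\]
It remains to show that the last sum is at least $q$.

Let $\cU$ be the cut set obtained by stopping when $\|B_u\|\leq1/|\eta|$. Then $\|B_u\|\geq a/|\eta|$ for $u\in\cU$. By Lemma \ref{lma:orbit}(i), for each $u\in\cU$ there is a word $v$ with $|v|<d$ and
\[
|B_{vu}\xi|=|B_uB_v\xi|\geq\kappa a|\xi|/|\eta|\geq R+2,\qquad\text{while}\quad|B_{vu}\eta|\leq1.
\]
Norms decrease along a word, so the second stopping condition fails at every prefix of $vu$. Hence $vu$ has a prefix in $\cW_0$. By the pigeonhole principle, a single $v$ serves a set of words $u\in\cU$ of total weight at least $1/L$. None of the corresponding words $vu$ is a prefix of another, so $\sum_{w\in\cW_0}p_w\geq p_v/L\geq q$. \qed

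\subsection{Proof of Proposition \ref{prop:flat}}

We may assume that $\eps<1$. Let $k\geq2$ be even and let $X_1,\dots,X_k$ be independent with law $\mu$. Call a sum $Z=\sum_i\xi_i\cdot X_i$ \textit{admissible} if $a\leq|\xi_i|\leq1$ for all $i$. Define
\[
Q(s)=\sup\{\P(|Z-y|\leq s):Z\text{ admissible},\ y\in\R\}.
\]

\textbf{Step 1}: One scale. The Fourier transform of the Gaussian gives
\begin{equation}\label{eq:gauss}
\E\,e^{-\pi(Z-y)^2/s^2}=s\int_\R e^{-\pi s^2t^2}e(-ty)\prod_{i=1}^k\hm(t\xi_i)\,dt.
\end{equation}
By Lemma \ref{lma:theta} the product has modulus at most $\theta^k$ for $|t|\geq1$. Hence
\begin{equation}\label{eq:esseen}
Q(s)\leq e^\pi(2s+\theta^k).
\end{equation}

\textbf{Step 2}: Many scales. We claim that
\begin{equation}\label{eq:submult}
Q(ss')\leq Q(ks)\,Q(s'),\qquad0<s<a,\quad0<s'\leq1.
\end{equation}
Let $\cW_i$ be the cut set obtained by stopping when $|B_w\xi_i|\leq s$. Realise $X_i$ as $f_{w^i}(X_i')$, where $w^i\in\cW_i$ is drawn with the weights $p_w$, the point $X_i'$ has law $\mu$, and all these choices are independent. Then $Z=Y+sZ'$, with
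\[
Y=\sum_i\xi_i\cdot b_{w^i},\qquad Z'=\sum_i(s^{-1}B_{w^i}\xi_i)\cdot X_i',\qquad|Z'|\leq k/4.
\]
Given the words $w^i$, the term $Y$ is constant and $Z'$ is admissible. The event $|Z-y|\leq ss'$ implies $|Y-y|\leq(k/4+1)s$, which in turn implies $|Z-y|\leq ks$. Conditioning on the words therefore gives
\[
\P(|Z-y|\leq ss')\leq\P\big(|Y-y|\leq(k/4+1)s\big)\,Q(s')\leq Q(ks)\,Q(s'),
\]
which proves \eqref{eq:submult}.

Take $s=\theta^k$, with $k$ so large that $s<a$ and $e^\pi(2k+1)\leq\theta^{-k\eps}$. Then $Q(ks)\leq s^{1-\eps}$ by \eqref{eq:esseen}, and so $Q(s^n)\leq s^{n(1-\eps)}$ for all $n\geq0$ by \eqref{eq:submult}. It follows that $Q(1/T)\leq\theta^{-k}T^{\eps-1}$ for all $T\geq1$.

Now use \eqref{eq:gauss} with $\xi_i=(-1)^iz$, $y=0$ and $1/T$ in place of $s$. The product equals $|\hm(tz)|^k$. Cutting $\R$ into intervals of length $2/T$, one of them centred at $0$, bounds the left side by $2Q(1/T)$. Thus
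\begin{equation}\label{eq:moment}
\int_{-T}^T|\hm(tz)|^k\,dt\leq2e^\pi\,T\,Q(1/T)=O(T^\eps).
\end{equation}

\textbf{Step 3}: Conclusion. Let $I$ range over the intervals $[j,j+1)$, $j\in\mathbb{Z}$, that meet $[-T,T]$, and put $m_I=\sup_{t\in I}|\hm(tz)|$. By the Lipschitz bound, $|\hm(tz)|\geq m_I/2$ on a subinterval of $I$ of length $m_I/4$. So \eqref{eq:moment}, applied with $2T$, gives $\sum_Im_I^{k+1}=O(T^\eps)$. For the random variable $t$ of the proposition, the inequalities of Jensen and Cauchy--Schwarz yield
\[
\big(\E|\hm(tz)|\big)^{k+1}\leq\Big(\sum_I\P(t\in I)\,m_I^{(k+1)/2}\Big)^2\leq\sum_Im_I^{k+1}\sum_I\P(t\in I)^2.
\]
The last sum is at most $\P(|t-t'|\leq1)$. \qed

\subsection{Proof of Proposition \ref{prop:ld}}

We may assume that $\eps<\chi_1-\chi_2$. Put $\eps'=\eps/4$. Cut $S_n$ into blocks of a large fixed length $\ell$; the incomplete block changes the logarithms below by $O(\ell)$. The quantities $\log\|S_n\|$ and $\log\|{\wedge^2}S_n\|$ are bounded above by sums of bounded independent terms, with means at most $(\chi_1+\eps'/2)\ell$ and $(\chi_1+\chi_2+\eps'/2)\ell$ respectively. By Theorem \ref{thm:classical}(i), $\log|S_nx|$ is a sum of bounded increments whose conditional means, given the earlier blocks, are at least $(\chi_1-\eps'/2)\ell$. The same holds for $\log|S_n^\top y|$, with the blocks read in reverse order. By the Azuma--Hoeffding inequality, outside an event of probability $O(e^{-\beta n})$,
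\[
\|S_n\|\leq e^{(\chi_1+\eps')n},\qquad\|{\wedge^2}S_n\|\leq e^{(\chi_1+\chi_2+\eps')n},\qquad|S_nx|,\,|S_n^\top y|\geq e^{(\chi_1-\eps')n}.
\]
These give the first two bounds of the proposition.

For the third, write $S=S_n$ and $x'=S^\top y/|S^\top y|$, so that $Sx'\cdot y=|S^\top y|$. The vector $(Sx'\cdot y)Sx-(Sx\cdot y)Sx'$ is the contraction of $Sx'\wedge Sx$ with $y$, so its length is at most $\|{\wedge^2}S\|$. Therefore
\[
\|S\|\,|Sx\cdot y|\geq|Sx|\,|S^\top y|-\|{\wedge^2}S\|.
\]
Since $3\eps'<\chi_1-\chi_2$, for large $n$ we get $|Sx\cdot y|\geq\frac12e^{(\chi_1-3\eps')n}\geq e^{(\chi_1-\eps)n}$. Enlarging $C$ covers the remaining values of $n$. \qed

\end{document}
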